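\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\title{\bfseries A short proof of non-uniqueness of smooth solutions\\
to the Navier--Stokes equations in $\dot B^{-1}_{\infty,q}$, $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule

\begin{abstract}
Chen, Liu and Yin recently showed that mild solutions of the Navier--Stokes
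equations on $\T^d$, $d\ge2$, which are continuous in
$\dot B^{-1}_{\infty,q}$ and smooth for positive times, are unique exactly when
$q\le2$. We give a short proof of their non-uniqueness theorem in a stronger
form: every smooth mean-zero solution shares its own initial datum with a second
solution in this class, on any compact interval of existence. The proof adds one
modulated shear wave at a time to the datum of an exact smooth solution. It needs
no geometric decomposition, no explicit sequence of frequencies, and no separate
analysis of the interactions between different waves. A proof of the uniqueness
theorem is included.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $\T^d=\mathbb R^d/\Z^d$. After the pressure is eliminated with
the Leray projection $\Pj$, the incompressible Navier--Stokes equations read
\begin{equation}\label{eq:NS}
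(\partial_t-\Delta)u+\cN(u)=0,\qquad \diver u=0,
\qquad\text{where }\ \cN(u)=\Pj\diver(u\otimes u).
\end{equation}
We are concerned with uniqueness in the scale-critical Besov spaces
$\dot B^{-1}_{\infty,q}$.

Koch and Tataru~\cite{KT} solved \eqref{eq:NS} globally for small data in
$\mathrm{BMO}^{-1}$, which contains $\dot B^{-1}_{\infty,q}$ when $q\le2$. In
the norms $\dot B^{-1}_{\infty,q}$ themselves the problem is ill-posed, by
results of Bourgain and Pavlovi\'c~\cite{BP} for $q=\infty$,
Yoneda~\cite{Yoneda} for $q>2$, and Wang~\cite{Wang} for $q\le2$. If no
smoothness is required at positive times, uniqueness fails for every $q$; see
Fujii~\cite{Fujii} and Cheskidov and Hou~\cite{CH}.

For solutions that are smooth when $t>0$, non-uniqueness from critical data was
discovered by Coiculescu and Palasek~\cite{CP}, with a large datum in
$\mathrm{BMO}^{-1}(\T^3)$. Miao, Nie and Ye~\cite{MNY} treated $\T^2$.
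Cheskidov, Dai and Palasek~\cite{CDP} showed that a cascade from infinite
frequency produces a second solution even from a smooth datum. That solution is
weak-$*$ continuous in $\mathrm{BMO}^{-1}$.\footnote{The recent
preprint~\cite{CH2} also concerns smooth solutions with infinite-energy data.
Its text was not available to us, and we make no comparison with it.}

Chen, Liu and Yin~\cite{CLY} then found the threshold for uniqueness in the class
\begin{equation}\label{eq:class}
C([0,T];\dot B^{-1}_{\infty,q}(\T^d))\cap C^\infty((0,T]\times\T^d).
\end{equation}
Uniqueness holds for $q\le2$, while for $q>2$ there are data with two solutions
arbitrarily near any smooth mean-zero datum. Our purpose is to give a much
shorter proof of the second statement. It turns out that the smooth datum need
not be perturbed at all.

\subsection{Main results}

\begin{theorem}[Non-uniqueness]\label{thm:main}
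Let $d\ge2$, $0<T<\infty$, and let $U$ be a smooth mean-zero solution of
\eqref{eq:NS} on $[0,T]\times\T^d$. Given $2<q_*\le\infty$ and $\varepsilon>0$,
there is a mean-zero, divergence-free $u\ne U$ with
\[
u(0)=U(0),\qquad
\sup_{0\le t\le T}\norm{u(t)-U(t)}{\dot B^{-1}_{\infty,q_*}}<\varepsilon,
\]
which has the following properties for all $2<q\le\infty$. It belongs to
\eqref{eq:class}, the nonlinear term $\cN(u)$ belongs to
$L^1(0,T;\dot B^{-1}_{\infty,q})$, and
\begin{equation}\label{eq:mild}
u(t)=e^{t\Delta}u(0)-\int_0^te^{(t-s)\Delta}\cN(u)(s)\,ds,\qquad 0\le t\le T,
\end{equation}
with an integral that converges absolutely in $\dot B^{-1}_{\infty,q}$.
\end{theorem}

\begin{theorem}[Uniqueness, {\cite[Theorem 2]{CLY}}]\label{thm:uniqueness}
Let $d\ge2$ and $1\le p,q\le\infty$, with $q\le2$ if $p=\infty$. For a given
initial datum, \eqref{eq:NS} has at most one mild solution in
$C([0,T];\dot B^{-1+d/p}_{p,q}(\T^d))\cap C^\infty((0,T]\times\T^d)$.
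\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1]{CLY}: take $u_0=U(0)$,
$u^{(1)}=U$ and $u^{(2)}=u$. The two supplements stated there also follow, namely
the density of data with two solutions and the membership of both solutions in
$L^{2,q}(0,T;L^\infty)$ for $q>2$; see Section~\ref{sec:nonunique}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:uniqueness} is included so that both sides of the threshold are
proved here. It is close to a theorem of Miura~\cite{Miura}. Our proof follows
\cite{CLY}, with a continuity argument in place of a fixed point, and we claim no
novelty for it.
\end{remark}

\subsection{Main ideas}

Let $u$ be a smooth solution, and suppose that we wish to add a planar
trigonometric polynomial $f$ to its datum while hardly changing $u$ at positive
times. We find a single wave $g_N$, of frequency $\sqrt\lambda\sim N$, such that
\[
\Delta g_N\approx-\lambda g_N,\qquad \cN(g_N)\approx2\lambda f .
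\]
For $0<\theta\le1$, the field
\begin{equation}\label{eq:ansatz}
v=u+\sqrt\theta\,e^{-\lambda t}g_N+\theta e^{-2\lambda t}f
\end{equation}
then solves \eqref{eq:NS} up to an error $O(1/N)$, because the self-interaction
of the second term cancels the time derivative of the third. Gr\"onwall's
inequality corrects $v$ to an exact smooth solution with the same datum.

We do this $n$ times with $\theta=1/n$. The datum changes by $f+g$, where $g$ is
a lacunary sum of $n$ waves of size $n^{-1/2}$. Its norm in
$\dot B^{-1}_{\infty,q}$ is $O(n^{1/q-1/2})$, which is as small as we please when
$q>2$. Next we remove $g$ by the same procedure, which leaves a still smaller
error, and so on. Starting from a solution $u_1\ne U$, we thus move the datum all
the way to $U(0)$, while the solution stays close to $u_1$ at positive times.

Several ingredients are borrowed. The two exponential profiles in
\eqref{eq:ansatz} are those of Coiculescu and Palasek~\cite{CP}, and the choice
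of an amplitude as a square root comes from convex integration~\cite{DLS}. The
gain $n^{1/q-1/2}$ from using many frequencies is the key point of~\cite{CLY};
earlier forms appear in \cite{BP,Yoneda,Fujii}. In our limit each generation of
waves is created from zero by the next one, which is the mechanism of~\cite{CDP}.
The correction step is a stability estimate in the norms of Lei and
Lin~\cite{LL}; compare~\cite{Benameur}.

The simplification has two sources. First, \cite{CLY} builds two approximate
solutions containing infinitely many scales and corrects them at the end. This
calls for explicit frequencies, inductive Sobolev bounds on the amplitudes, and
estimates for all pairs of waves. We return to an exact smooth solution after
each wave. All earlier waves are then part of a fixed smooth background, and
constants may depend on them in any way. Second, our data differ by trigonometric
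polynomials. For these, one wave in a generic direction is enough, so the
geometric decomposition and the cancellations between its directions disappear.

Section~\ref{sec:principal} constructs $g_N$ and estimates the error of
\eqref{eq:ansatz}. Section~\ref{sec:perturbation} passes to exact solutions, and
Section~\ref{sec:proofs} proves the theorems. Appendix~\ref{app} recalls some
classical estimates.

\paragraph{Notation.}
We write $f=\sum_{k\in2\pi\Z^d}\hat f(k)e^{ik\cdot x}$ and call the support of
$\hat f$ the spectrum of $f$. Fix a smooth radial $\varphi\ge0$, supported in
$\{\frac14\le|k|\le1\}$, with $\sum_{\ell\in\Z}\varphi(2^{-\ell}k)=1$ for
$k\ne0$. Let $\dot\Delta_\ell$ have symbol $\varphi(2^{-\ell}k)$, and let
$\norm f{\dot B^s_{p,q}}$ be the $\ell^q$ norm of
$(2^{s\ell}\norm{\dot\Delta_\ell f}{L^p})_\ell$. Other dyadic partitions give
equivalent norms. We denote by $B_q$ the Banach space of mean-zero elements of
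$\dot B^{-1}_{\infty,q}$. Its norm is non-increasing in $q$, and $e^{t\Delta}$ is
a contraction on it.

Most estimates are made in the norms
\[
\norm f{X^0}=\sum_k|\hat f(k)|,\qquad
\norm f{X^{\pm1}}=\sum_{k\ne0}|k|^{\pm1}|\hat f(k)|.
\]
The projection $\Pj$ does not increase them, and the $X^0$ norm is
submultiplicative. For mean-zero $f$ and $g$,
\begin{gather}
\norm f{L^\infty}\le\norm f{X^0},\qquad
\norm f{B_q}\le\norm f{X^{-1}}\le\norm f{X^0},\qquad
\norm f{X^0}^2\le\norm f{X^{-1}}\norm f{X^1},\label{eq:norms}\\
\norm{\Pj\diver(f\otimes g)}{X^{-1}}\le\norm f{X^0}\norm g{X^0}.
\label{eq:product}
\end{gather}
The bound for $B_q$ holds because $2^{-\ell}\le|k|^{-1}$ wherever
$\varphi(2^{-\ell}k)\ne0$. We abbreviate $L^r(0,T;Y)$ to $L^rY$, and measure
closeness at positive times by
\[
\norm uZ=\Bigl(\int_0^Tt\,\norm{u(t)}{L^\infty}^2\,dt\Bigr)^{1/2}.
\]

Until Section~\ref{sec:uniqueness}, a \emph{field} is a real, mean-zero,
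divergence-free vector field, and a \emph{smooth solution} is a field in
$C^\infty([0,T]\times\T^d)$ that solves \eqref{eq:NS}. Finally, $\cT$ is the
vector space of fields
$\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$, where $\psi$ is a
real trigonometric polynomial in $x_1,x_2$.

\section{Construction of the principal part}\label{sec:principal}

\subsection{Initial data}

\begin{proposition}[One wave]\label{prop:wave}
For each $f\in\cT$ there are $\zeta\in2\pi\Z^2\setminus\{0\}$, $M>0$ and a
sequence $(g_N)_{N\ge1}$ in $\cT$ such that $g_N$ has spectrum in $\{|k|\ge N\}$
and, with $\lambda=N^2|\zeta|^2$,
\begin{gather}
\norm{g_N}{X^{-1}}\le M,\label{eq:wave-size}\\
\norm{g_N}{X^0}+\norm{(\Delta+\lambda)g_N}{X^{-1}}
+\norm{\cN(g_N)-2\lambda f}{X^{-1}}\le MN.\label{eq:wave}
\end{gather}
\end{proposition}

\begin{proof}
Only the first two variables and components occur, so we may work on $\T^2$.
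Write $k^\perp=(-k_2,k_1)$. The spectrum of $f$ is finite and omits $0$, so we
can choose $\zeta\in2\pi\Z^2\setminus\{0\}$ that is neither parallel nor
orthogonal to any of its elements. Each $\hat f(k)$ is a multiple of $k^\perp$,
and
\[
\Pj\bigl[(\zeta\cdot\nabla e^{ik\cdot x})\zeta\bigr]
=i\,\frac{(\zeta\cdot k)(\zeta\cdot k^\perp)}{|k|^2}\,k^\perp e^{ik\cdot x}.
\]
Solving mode by mode, we find a trigonometric polynomial $b$ with
\begin{equation}\label{eq:b}
\Pj\bigl[(\zeta\cdot\nabla b)\zeta\bigr]=-4|\zeta|^2f.
\end{equation}
After taking the real part and adding a constant, we may assume that $b\ge1$.
Then $a=\sqrt b$ is smooth. Let $a_N$ be its Fourier sum over $|k|\le N$, and put
\[
\psi=a_N\sin(N\zeta\cdot x),\qquad g_N=\nabla^\perp\psi\in\cT .
\]
Since $|\zeta|>2$, the spectrum of $g_N$ lies in $\{|k|\ge N\}$. Also
$\norm{g_N}{X^{-1}}\le\norm\psi{X^0}\le\norm a{X^0}$, which gives
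\eqref{eq:wave-size}.

In the rest of the proof, $O(\cdot)$ refers to the $X^0$ norm, with constants
independent of $N$. As $a$ is smooth, $a_N=a+O(1/N)$,
$\nabla a_N=\nabla a+O(1/N)$ and $\Delta a_N=O(1)$. Hence
\[
\nabla\psi=Na\,\zeta\cos(N\zeta\cdot x)+O(1),\qquad
h:=(\Delta+\lambda)\psi=2N(\zeta\cdot\nabla a)\cos(N\zeta\cdot x)+O(1).
\]
Both are $O(N)$. Since $(\Delta+\lambda)g_N=\nabla^\perp h$, this bounds the
first two terms of \eqref{eq:wave}.

For the third term, we use the identity
$g_N\cdot\nabla g_N=\frac12\nabla|g_N|^2-\Delta\psi\,\nabla\psi$. Because
$\psi\nabla\psi$ is a gradient and $2a\nabla a=\nabla b$, it gives
\[
\cN(g_N)=-\Pj(h\nabla\psi)
=-\frac{N^2}2\Pj\bigl[(\zeta\cdot\nabla b)\zeta\bigr]
-\frac{N^2}2\Pj\bigl[(\zeta\cdot\nabla b)\zeta\cos(2N\zeta\cdot x)\bigr]+O(N).
\]
The first term on the right equals $2\lambda f$ by \eqref{eq:b}. The second is
$O(N^2)$ and, for large $N$, has spectrum in $\{|k|\ge N\}$. Its $X^{-1}$ norm is
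therefore at most $CN$.
\end{proof}

\subsection{Residual estimate}

The \emph{residual} of a smooth field $v$ is $\cF(v)=(\partial_t-\Delta)v+\cN(v)$.

\begin{proposition}[Residual]\label{prop:residual}
Let $u$ be a smooth solution, $f\in\cT$ and $0<\theta\le1$. Take $g_N$ and
$\lambda$ from Proposition~\ref{prop:wave}, and define $v$ by \eqref{eq:ansatz}.
There is a constant $C$, independent of $N$, such that at each $t\in[0,T]$
\begin{equation}\label{eq:residual}
\norm{v-u}{X^0}
+\norm{(\partial_t-\Delta)(v-u)+2\theta\lambda e^{-2\lambda t}f}{X^{-1}}
+\norm{\cF(v)}{X^{-1}}\le CNe^{-\lambda t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=u+w+\bar w$, with $w=\sqrt\theta e^{-\lambda t}g_N$ and
$\bar w=\theta e^{-2\lambda t}f$. The first two terms are bounded by
\eqref{eq:wave}, since
\[
(\partial_t-\Delta)(v-u)+2\theta\lambda e^{-2\lambda t}f
=-\sqrt\theta e^{-\lambda t}(\Delta+\lambda)g_N-\theta e^{-2\lambda t}\Delta f.
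\]
As $\cF(u)=0$, we have
\begin{align*}
\cF(v)={}&\bigl[(\partial_t-\Delta)(v-u)+2\theta\lambda e^{-2\lambda t}f\bigr]
+\theta e^{-2\lambda t}\bigl[\cN(g_N)-2\lambda f\bigr]\\
&+\Pj\diver\bigl[v\otimes v-u\otimes u-w\otimes w\bigr].
\end{align*}
The first bracket has just been estimated, and the second is covered by
\eqref{eq:wave}. The third is a sum of seven products. In each of them, one
factor is $w$ or $\bar w$, with $X^0$ norm at most $CNe^{-\lambda t}$, and the
other is $u$ or $\bar w$, with $X^0$ norm at most $C$. We conclude by
\eqref{eq:product}.
\end{proof}

\section{Construction of the perturbations}\label{sec:perturbation}

\begin{proposition}[Stability]\label{prop:stability}
Let $v$ be a smooth field on $[0,T]\times\T^d$ such that
\[
\delta:=2\norm{\cF(v)}{L^1X^{-1}}\exp\bigl(8\norm v{L^2X^0}^2\bigr)<\tfrac14 .
\]
Then there is a smooth solution $v+\omega$ on $[0,T]$ with $\omega(0)=0$ and
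\[
\max\bigl\{\norm\omega{L^\infty X^{-1}},\ \norm\omega{L^2X^0},\
\norm{(\partial_t-\Delta)\omega}{L^1X^{-1}}\bigr\}\le\delta .
\]
\end{proposition}

\begin{proof}
Let $v+\omega$ be the classical solution with datum $v(0)$, and let $I$ be its
maximal interval of existence within $[0,T]$. On $I$, set
\[
G=(\partial_t-\Delta)\omega=-\cF(v)+\cN(v)-\cN(v+\omega),\qquad
y(t)=\int_0^t\norm G{X^{-1}}\,ds.
\]
From $\hat\omega(t,k)=\int_0^te^{-(t-s)|k|^2}\hat G(s,k)\,ds$ and
\eqref{eq:norms} we obtain
\begin{equation}\label{eq:y}
\norm{\omega(t)}{X^{-1}}\le y(t),\qquad
\int_0^t\norm\omega{X^1}\,ds\le y(t),\qquad
\int_0^t\norm\omega{X^0}^2\,ds\le y(t)^2.
\end{equation}
By \eqref{eq:product} and \eqref{eq:norms},
\begin{align*}
\norm G{X^{-1}}
&\le\norm{\cF(v)}{X^{-1}}+2\norm v{X^0}\norm\omega{X^0}+\norm\omega{X^0}^2\\
&\le\norm{\cF(v)}{X^{-1}}+4\norm v{X^0}^2\norm\omega{X^{-1}}
+\tfrac14\norm\omega{X^1}+\norm\omega{X^0}^2 .
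\end{align*}
Integration in time and \eqref{eq:y} give
\[
y(t)\le\norm{\cF(v)}{L^1X^{-1}}+4\int_0^t\norm v{X^0}^2\,y\,ds
+\tfrac14y(t)+y(t)^2 .
\]
As long as $y\le\frac14$, the last two terms add up to at most $y/2$, and
Gr\"onwall's inequality yields $y\le\delta<\frac14$. Since $y$ is continuous and
$y(0)=0$, we have $y\le\delta$ on all of $I$. In particular
$v+\omega\in L^2(I;L^\infty)$, so $I=[0,T]$ by Lemma~\ref{lem:classical}(a). The
stated bounds follow from \eqref{eq:y}.
\end{proof}

The next proposition is the step that will be iterated. It is where an exponent
greater than $2$ is needed.

\begin{proposition}[Moving the initial datum]\label{prop:move}
Let $u$ be a smooth solution, $f\in\cT$, $2<r<\infty$ and $\eta>0$. There are
$g\in\cT$ and a smooth solution $\tilde u$ with $\tilde u(0)=u(0)+f+g$ and
\[
\norm g{B_r}\le\eta,\qquad \norm{\tilde u-u}Z\le\eta,\qquad
\norm{\cN(\tilde u)-\cN(u)}{L^1B_q}\le\norm f{B_q}+\eta
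\quad(1\le q\le\infty).
\]
\end{proposition}

\begin{proof}
Take $M$ and $(g_N)$ from Proposition~\ref{prop:wave}; they depend only on $f$.
Fix an integer $n$ with $Mn^{1/r-1/2}\le\eta$, and let $\theta=1/n$.

We first add one wave. We claim that, for any smooth solution $u$ and all large
$N$, there is a smooth solution $u'$ with
\begin{equation}\label{eq:step}
\begin{gathered}
u'(0)=u(0)+\theta f+\sqrt\theta\,g_N,\qquad \norm{u'-u}Z\le C/N,\\
\norm{\cN(u')-\cN(u)}{L^1B_q}\le\theta\norm f{B_q}+C/N
\quad(1\le q\le\infty),
\end{gathered}
\end{equation}
where $C$ may depend on $u$, but not on $N$ or $q$. Define $v$ by
\eqref{eq:ansatz}. Since $\lambda\ge N^2$, integrating \eqref{eq:residual} in
time gives
\[
\norm v{L^2X^0}\le C,\qquad \norm{\cF(v)}{L^1X^{-1}}\le C/N,\qquad
\norm{v-u}Z\le C/N.
\]
For large $N$, Proposition~\ref{prop:stability} applies with $\delta\le C/N$. The
resulting solution $u'=v+\omega$ satisfies the first line of \eqref{eq:step},
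because $\norm\omega Z\le\sqrt T\,\delta$. As $u$ and $u'$ both solve
\eqref{eq:NS},
\[
\cN(u')-\cN(u)=-(\partial_t-\Delta)(v-u)-(\partial_t-\Delta)\omega .
\]
By \eqref{eq:residual} and Proposition~\ref{prop:stability}, this differs from
$2\theta\lambda e^{-2\lambda t}f$ by at most $C/N$ in $L^1X^{-1}$, hence also in
$L^1B_q$. Since $\int_0^T2\lambda e^{-2\lambda t}\,dt\le1$, the claim follows.

Now apply \eqref{eq:step} $n$ times, each time to the solution just obtained,
with frequencies $N_1,\dots,N_n$. The constant $C_i$ at step $i$ is fixed before
$N_i$ is chosen. We can therefore arrange that $C_i/N_i\le\eta/n$, and that
$N_i>4|k|$ for all $k$ in the spectra of $g_{N_1},\dots,g_{N_{i-1}}$. Let
$\tilde u$ be the last solution and $g=n^{-1/2}\sum_{i=1}^ng_{N_i}$. Summing
\eqref{eq:step} over the steps gives all the assertions except the bound on $g$.
For each $\ell$, at most one of the $\dot\Delta_\ell g_{N_i}$ is nonzero, so
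\eqref{eq:norms} and \eqref{eq:wave-size} give
\[
\norm g{B_r}=n^{-1/2}\Bigl(\sum_{i=1}^n\norm{g_{N_i}}{B_r}^r\Bigr)^{1/r}
\le Mn^{1/r-1/2}\le\eta.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Non-uniqueness and density}\label{sec:nonunique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the $B_q$ norm is non-increasing in $q$, we may assume $q_*<\infty$. Let
$\sigma>0$ be small and $f_1=\sigma\nabla^\perp\sin(2\pi x_1)$. The field $U-f_1$
has residual $O(\sigma)$ in $L^1X^{-1}$. Proposition~\ref{prop:stability} thus
gives a smooth solution $u_1$ with
\[
u_1(0)=U(0)-f_1,\qquad \norm{u_1-U}{L^\infty B_{q_*}}\le C\sigma,
\]
where $C$ is independent of $\sigma$. The continuous fields $u_1$ and $U$ are
distinct, so we can fix $\eta$ with $0<\eta<\min\{\sigma,\norm{u_1-U}Z\}$.

Suppose that $u_j$ is a smooth solution with $f_j=U(0)-u_j(0)\in\cT$. Apply
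Proposition~\ref{prop:move} to $u_j$ and $f_j$, with exponent $r_j=2+(q_*-2)/j$
and tolerance $2^{-j}\eta$. We obtain a smooth solution $u_{j+1}$ with datum
$U(0)+g$. Thus $f_{j+1}=-g\in\cT$, and for all $q$
\begin{equation}\label{eq:iteration}
\begin{gathered}
\norm{f_{j+1}}{B_{r_j}}\le2^{-j}\eta,\qquad
\norm{u_{j+1}-u_j}Z\le2^{-j}\eta,\\
\norm{\cN(u_{j+1})-\cN(u_j)}{L^1B_q}\le\norm{f_j}{B_q}+2^{-j}\eta .
\end{gathered}
\end{equation}

Let $2<q\le\infty$. Then $r_j\le q$ for large $j$, so
$\sum_j\norm{f_j}{B_q}<\infty$. Hence $u_j(0)\to U(0)$ in $B_q$, and $\cN(u_j)$
converges in $L^1B_q$. Each $u_j$ satisfies \eqref{eq:mild}, and therefore
\begin{equation}\label{eq:cauchy}
\norm{u_{j+1}-u_j}{L^\infty B_q}
\le2\norm{f_j}{B_q}+\norm{f_{j+1}}{B_q}+2^{-j}\eta .
\end{equation}
It follows that $u_j$ converges in $C([0,T];B_q)$ to a field $u$, independent of
$q$, with $u(0)=U(0)$.

By \eqref{eq:iteration}, $\norm{u_j-u_1}Z\le\eta$ for all $j$.
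Lemma~\ref{lem:classical}(b) and the Arzel\`a--Ascoli theorem show that
$u_j\to u$ in $C^\infty([\tau,T]\times\T^d)$ for every $\tau>0$. Thus $u$ belongs
to \eqref{eq:class}, and the limit of $\cN(u_j)$ in $L^1B_q$ is $\cN(u)$. Passing
to the limit in \eqref{eq:mild} for $u_j$ gives \eqref{eq:mild} for $u$. The
integral converges absolutely, since $e^{t\Delta}$ is a contraction on $B_q$.

Fatou's lemma gives $\norm{u-u_1}Z\le\eta<\norm{U-u_1}Z$, so $u\ne U$. Finally,
$r_j\le q_*$ for every $j$. Summing \eqref{eq:cauchy} with $q=q_*$, we get
\[
\norm{u-U}{L^\infty B_{q_*}}\le C\sigma+2\norm{f_1}{B_{q_*}}+4\eta\le C'\sigma,
\]
which is less than $\varepsilon$ if $\sigma$ was chosen small enough.
\end{proof}

Every smooth field is the datum of a local smooth solution, and so has two
solutions in \eqref{eq:class}. Such data are dense among the fields in $B_{q_*}$
when $q_*<\infty$, and in the closure of the smooth fields when $q_*=\infty$.

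For the Lorentz bound, note that $t\mapsto\norm{e^{t\Delta}f}{L^\infty}$ is
non-increasing. Its $L^{2,q}(0,\infty)$ norm is thus at most $C\norm f{B_q}$, by
\eqref{eq:heat} with $s=1$ and $p=\infty$. The space $L^{2,q}$ is normable, so
Minkowski's inequality applied to \eqref{eq:mild} gives
\[
\norm u{L^{2,q}(0,T;L^\infty)}
\le C\bigl(\norm{U(0)}{B_q}+\norm{\cN(u)}{L^1B_q}\bigr)<\infty,
\qquad 2<q\le\infty .
\]

\subsection{Uniqueness}\label{sec:uniqueness}

Regard functions on $\T^d$ as periodic functions on $\mathbb R^d$, and for
$0<h\le1$ set
\[
\norm z{K(h)}=\sup_{0<t\le h}\sqrt t\,\norm{z(t)}{L^\infty}
+\sup_{x,\ 0<r\le\sqrt h}
\Bigl(r^{-d}\int_0^{r^2}\!\!\int_{B(x,r)}|z|^2\,dy\,dt\Bigr)^{1/2}.
\]
We use the bilinear estimate of Koch and Tataru \cite[Lemmas 3.1 and 3.2]{KT}:
\begin{equation}\label{eq:KT}
\Bigl\|\int_0^te^{(t-s)\Delta}\Pj\diver(w\otimes z)(s)\,ds\Bigr\|_{K(h)}
\le C_0\norm w{K(h)}\norm z{K(h)},\qquad C_0=C_0(d).
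\end{equation}
It is stated there on $\mathbb R^d$ with $h=\infty$. To deduce \eqref{eq:KT},
extend $w$ and $z$ by zero for $t>h$ and cover larger balls by balls of radius
$\sqrt h$. The kernel of $e^{t\Delta}\Pj\diver$ is integrable, so the operators
on $\mathbb R^d$ and on $\T^d$ agree on periodic functions.

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $E=\dot B^{-1+d/p}_{p,q}$. For mean-zero $f$ we have
\begin{equation}\label{eq:KT-heat}
\norm{e^{t\Delta}f}{K(h)}\le C\norm fE,\qquad 0<h\le1.
\end{equation}
Indeed, \eqref{eq:heat} and Bernstein's inequality bound the first term of the
norm by $C\norm f{B_\infty}\le C\norm fE$. If $p=\infty$ and $q\le2$, the second
term is at most
$C\norm{e^{t\Delta}f}{L^2(0,1;L^\infty)}\le C\norm f{B_2}\le C\norm fE$, again by
\eqref{eq:heat}. If $p<\infty$, pick a finite $P>\max\{p,d\}$. Then
$E\hookrightarrow\dot B^{-1+d/P}_{P,\infty}$, and H\"older's inequality and
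\eqref{eq:heat} give
\[
r^{-d}\int_0^{r^2}\!\!\int_{B(x,r)}|e^{t\Delta}f|^2\,dy\,dt
\le Cr^{-2d/P}\norm fE^2\int_0^{r^2}t^{-1+d/P}\,dt\le C\norm fE^2 .
\]

Let $u^{(1)},u^{(2)}$ be two solutions with the same datum. Their means are
constant in time and equal. For $0<\delta\le\delta_0<T$, \eqref{eq:KT-heat} gives
\[
\norm{e^{t\Delta}u^{(i)}(\delta)}{K(h)}
\le C\norm{u^{(i)}(\delta)-u^{(i)}(\delta_0)}E
+C\sqrt h\,\norm{u^{(i)}(\delta_0)}{L^\infty}.
\]
Choose first $\delta_0$ and then $h\le T-\delta_0$ so small that the right side
is at most $1/(8C_0)$ for $i=1,2$ and all $\delta\in(0,\delta_0]$.

The shifted solution $z_i=u^{(i)}(\delta+\cdot)$ is smooth on $[0,h]\times\T^d$
and satisfies \eqref{eq:mild}. Hence $m(s)=\norm{z_i}{K(s)}$ is continuous on
$(0,h]$ and tends to $0$ as $s\downarrow0$. By \eqref{eq:KT},
$m\le1/(8C_0)+C_0m^2$. This excludes the value $m=1/(4C_0)$, so
$\norm{z_i}{K(h)}<1/(4C_0)$. Subtracting the two Duhamel formulas, we find
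\[
\norm{z_1-z_2}{K(h)}\le C\norm{u^{(1)}(\delta)-u^{(2)}(\delta)}E
+\tfrac12\norm{z_1-z_2}{K(h)}.
\]
Thus, for $\delta<t\le h$,
\[
\sqrt{t-\delta}\,\norm{u^{(1)}(t)-u^{(2)}(t)}{L^\infty}
\le2C\norm{u^{(1)}(\delta)-u^{(2)}(\delta)}E .
\]
The right side tends to $0$ as $\delta\downarrow0$, so $u^{(1)}=u^{(2)}$ on
$[0,h]$. On $[h,T]$ both solutions are smooth, and they agree by
Lemma~\ref{lem:classical}(a).
\end{proof}

\appendix
\section{Classical regularity and heat estimates}\label{app}

The following lemma is the $L^2_tL^\infty_x$ case of the
Ladyzhenskaya--Prodi--Serrin criterion.

\begin{lemma}\label{lem:classical}
\textup{(a)} A smooth divergence-free datum has a unique maximal classical
solution $u\in C^\infty([0,T^*)\times\T^d)$. If $T^*<\infty$, then
$u\notin L^2(0,T^*;L^\infty)$.

\textup{(b)} A family of smooth solutions on $[0,T]$ that is bounded in $Z$ is
bounded in $C^m([\tau,T]\times\T^d)$ for all $m\ge0$ and $0<\tau<T$.
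\end{lemma}

\begin{proof}
By the standard local theory \cite[Chapter 17]{Taylor}, the classical solution
exists, is unique, and continues as long as its Sobolev norms stay bounded. For
integers $m\ge0$, the energy estimate and the product inequality in
$H^m\cap L^\infty$ give
\[
\frac d{dt}\norm u{H^m}^2+\norm{\nabla u}{H^m}^2\le\norm{u\otimes u}{H^m}^2
\le C_m\norm u{L^\infty}^2\norm u{H^m}^2 .
\]
Gr\"onwall's inequality proves (a).

In (b), the family is bounded in $L^2(\tau,T;L^\infty)$ for every $\tau>0$.
Suppose it is bounded in $L^2(\tau,T;H^m)$ for every $\tau>0$, as it is for
$m=0$. Then each member obeys a uniform $H^m$ bound at some time in
$(\tau/2,\tau)$. Gr\"onwall's inequality, started at that time, bounds the family
in $L^\infty(\tau,T;H^m)\cap L^2(\tau,T;H^{m+1})$. By induction this holds for all
$m$. The equation then controls the time derivatives.
\end{proof}

The last estimate is needed only for the Lorentz bound and for
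Theorem~\ref{thm:uniqueness}. For $s>0$, $1\le p,q\le\infty$ and mean-zero $f$,
\begin{equation}\label{eq:heat}
\bigl\|t^{s/2}\norm{e^{t\Delta}f}{L^p}\bigr\|_{L^q((0,\infty),\,dt/t)}
\le C\norm f{\dot B^{-s}_{p,q}} .
\end{equation}
As on $\mathbb R^d$ \cite[Lemma 2.4 and Theorem 2.34]{BCD}, this follows from
$\norm{e^{t\Delta}\dot\Delta_\ell f}{L^p}\le
Ce^{-c4^\ell t}\norm{\dot\Delta_\ell f}{L^p}$ and Schur's test for the kernel
$(4^\ell t)^{s/2}e^{-c4^\ell t}$.

\end{document}
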